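\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Hook formulas for all weights]{Hypergeometric integrals and hook formulas for all weights of integrable modules}
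\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder, Smirnov, Tarasov and Varchenko proved that two hypergeometric integrals attached to a weight of a fundamental $\gl_n$-module differ by a product of weighted hooks. We extend their theorem to every weight of every integrable highest weight module over a symmetrizable Kac--Moody algebra. For a weight of multiplicity $m$, the vertex integral is one of $m$ integrals related to the hypergeometric vector by a polynomial matrix. The determinant of this matrix is an explicit product of hooks, indexed by real and imaginary roots. For $m=1$ this is a scalar hook formula. We also extend the excited diagram formula for Whittaker vectors to all extremal weights.
\end{abstract}

\keywords{Singular vectors, Kac--Moody algebras, hooks, master function, vertex integral, Whittaker vectors}

\maketitle
\tableofcontents

\section{Introduction}

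We compare two kinds of hypergeometric integrals attached to a weight $\mu$ of an integrable highest weight module $L$ over a symmetrizable Kac--Moody algebra $\g$. Both are built from a master function $\Phi(x,t)$ depending on a parameter $t\in\h^*$. One is the hypergeometric vector $I$, with values in the weight space $L[\mu]$. The other is the vertex integral
\[
V=\int \Phi^{1/\ka}\prod_a\frac{dx_a}{x_a}\,.
\]
For $\g=\gl_n$, the vector $I$ solves the dynamical difference equations \cite{TV,MV}. If $L$ is a fundamental $\gl_n$-module, then $\mu$ is a Young diagram and $I$ is a scalar. The main theorem of Felder, Smirnov, Tarasov and Varchenko \cite[Theorem 3.1]{FSTV} says that $I/V$ is then the product of the weighted hooks of the diagram.

We remove the restrictions on $\g$, $L$ and $\mu$. Call a pair $(\ga,n)$ a \emph{hook} of $\mu$ if $\ga$ is a positive root, $n\ge1$, and $\mu+n\ga$ is a weight of $L$. In Section \ref{s:hooks} we give each hook a linear function $h_{\ga,n}(t)$ and a multiplicity $m_{\ga,n}$. Let $H_\mu=\prod h_{\ga,n}^{m_{\ga,n}}$ and $m=\dim L[\mu]$. Theorem \ref{t:int} provides integrals $V_1=V,V_2,\dots,V_m$, in which $\Phi^{1/\ka}$ is multiplied by rational functions of $x$ alone, and polynomial maps $p_j:\h^*\to L[\mu]$ such that
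\begin{equation}\label{e:intro}
I=\sum_{j=1}^m V_j\,p_j(t),\qquad \det(p_1,\dots,p_m)=H_\mu(t).
\end{equation}
Hence, for any cycles $\Gamma_1,\dots,\Gamma_m$,
\[
\det\big(V_j(\Gamma_l)\big)=\frac{\det\big(I(\Gamma_1),\dots,I(\Gamma_m)\big)}{H_\mu(t)}\,.
\]
For every weight of multiplicity one, extremal or not, we get $V=I/H_\mu$, and the degree of $H_\mu$ equals the dimension of the integrals. For finite-dimensional $\g$ we show that these are the only weights for which the relation is a proportionality between $V$ and one fixed coordinate of $I$. This converse is the one point that we do not settle for general $\g$.

As in \cite{FSTV}, we pass to singular vectors in $M\ox L$, where $M$ is a Verma module, and apply a Whittaker functional $\psi$ to the first factor. The proof in \cite{FSTV} then uses Naruse's formula for skew diagrams. We use instead the module $\cS_\mu$ of singular vectors that depend polynomially on $t$. We show that $\psi$ defines one of a system of free coordinates on $\cS_\mu$, and we compute the determinant of the leading coefficients of a basis. The same method describes the Whittaker vectors. For an extremal weight they are given by
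\[
(1+f_{i_1})^{y_1}\cdots(1+f_{i_l})^{y_l}u_\La ,
\]
where the $y_j$ are hook-weights. For finite-dimensional $\g$ this leads to a closed formula in all weights.

Several earlier results are close to ours. Colored hook formulas for minuscule Weyl group elements are due to Nakada \cite{N}, with skew versions by Naruse and Okada \cite{NO} and a version for smooth points of Schubert varieties by Mihalcea, Naruse and Su \cite{MNS}. For extremal weights, our linear factors are of the kind that Dinkins, Krylov and Lance \cite{DKL} attach to tangent spaces of Coulomb branches. For finite-dimensional $\g$, Ginzburg and Riche \cite{GR} identified $\cS_\mu$ with an equivariant costalk on the affine Grassmannian, so that it is free, and constructed its Weyl group symmetries. For the lowest weight, the product $H_\mu$ goes back to Kashiwara \cite{Ka}. Also in finite type, the large $t$ limit of our coefficients is the equivariant multiplicity map of Baumann, Kamnitzer and Knutson \cite{BKK}. One of our tools is a cohomology vanishing lemma. It is due to Broer \cite{Br} in finite type and to Slofstra \cite{Sl} in affine type. We give a full proof of the form that we need, following the method of \cite{FGT,Sl}.

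\section{Singular vectors}

\subsection{Linear function $\psi$}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a symmetrizable Kac--Moody algebra \cite{K}, with Chevalley generators $e_i,f_i$, simple roots $\al_i$ and simple reflections $r_i$. Put $\bo=\h\oplus\n_+$. We identify $\h$ with $\h^*$ by a standard invariant form, so $(\al_i,\al_i)>0$. Fix $\rho$ with $\ip{\rho,\al_i^\vee}=1$ for all $i$.

Let $M_t$ be the Verma module with highest weight $t-\rho$ and highest weight vector $v$. We identify it with $U(\n_-)$. Let $\psi:U(\n_-)\to\C$ be the algebra homomorphism with $\psi(f_i)=1$ for all $i$. It vanishes on every monomial that contains a non-simple root vector.

\subsection{Integrable representations}

Let $L$ be the irreducible module with dominant integral highest weight $\La$ and highest weight vector $u_\La$. We may assume that $\La$ is real. Put $m_\nu=\dim L[\nu]$. Fix a weight $\mu$ of $L$ and write
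\[
\beta=\La-\mu=\sum_ik_i\al_i,\qquad k=\sum_ik_i,\qquad m=m_\mu .
\]
For $\eta$ in the root lattice let
\[
c_\eta(t)=\tfrac12(\eta,\eta)-(t,\eta).
\]
We call $t$ \emph{generic} if $c_\eta(t)\ne0$ for $0<\eta\le\beta$. We write $f^{(a)}=f^a/a!$ and $(x)_b=\Gamma(x+b)/\Gamma(x)$. In examples, $z_i=-\ip{t,\al_i^\vee}$.

\subsection{Polynomial singular vectors}\label{s:sing}

The finite-dimensional space $X_\mu=(U(\n_-)\ox L)[\mu]$ is the subspace of $M_t\ox L$ of weight $t-\rho+\mu$, for every $t$. For $s\in X_\mu$, define the \emph{leading coefficient} $\pi(s)\in L[\mu]$ and the number $\Psi(s)$ by
\[
s=1\ox\pi(s)+\cdots,\qquad (\psi\ox1)s=\Psi(s)\,u_\La+\cdots,
\]
where the dots stand for the other weight components of $L$.

For generic $t$, a singular vector is determined by its leading coefficient. Indeed, suppose that $s\ne0$ is singular and $\pi(s)=0$. Take a minimal $\eta$ for which $s$ has a nonzero component in $U(\n_-)[-\eta]\ox L$. This component is killed by all $e_i\ox1$, so the Casimir operator gives $c_\eta(t)=0$.

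Let $A=\C[\h^*]$. Let $\cS_\mu$ be the $A$-module of polynomial maps $s:\h^*\to X_\mu$ such that $s(t)$ is singular in $M_t\ox L$ for all $t$.

A PBW basis made of root vectors identifies $U(\n_-)$ with $S(\n_-)$. We say that $s$ has \emph{order} $\le d$ if, for each $p$, its component of PBW degree $p$ is a polynomial in $t$ of degree $\le d-p$. Its component of PBW degree $d$ is then a constant $\bar s\in S^d(\n_-)\ox L$, called the \emph{symbol}. These notions do not depend on the PBW basis. The largest PBW degree in $X_\mu$ is $k$. The only basis vector of that degree is $\prod f_i^{k_i}\ox u_\La$, and $\Psi$ is its coefficient.

\subsection{Hooks}\label{s:hooks}

Define the \emph{hook-weight} and the \emph{multiplicity} of a hook $(\ga,n)$ of $\mu$ by
\[
\begin{array}{lll}
h_{\ga,n}=n-\ip{t,\ga^\vee}, & m_{\ga,n}=\min(m_\mu,m_{\mu+n\ga}), &\text{if $\ga$ is real},\\[4pt]
h_{\ga,n}=\frac n2(\ga,\ga)-(t,\ga),\quad & m_{\ga,n}=\dim\g_\ga\cdot m_{\mu+n\ga},\quad &\text{if $\ga$ is imaginary}.
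\end{array}
\]
In both cases $h_{\ga,n}$ is proportional to $c_{n\ga}$. For real $\ga$, the number $m_{\ga,n}$ is the rank of the $n$-th power of a root vector of $\g_\ga$ on $L[\mu]$. Put
\[
H_\mu(t)=\prod_{\text{hooks of }\mu}h_{\ga,n}(t)^{m_{\ga,n}} .
\]

For example, let $L$ be a fundamental $\gl_n$-module. The hooks of $\mu$ are the pairs $(\ga,1)$ with $(\mu,\ga)=-1$. They correspond to the boxes of the Young diagram. If $\ga=\al_a+\dots+\al_b$, then $h_{\ga,1}=1+z_a+\dots+z_b$ is the hook-weight of \cite{FSTV}.

\begin{thm}\label{t:main}
There are linear functions $\Psi_1=\Psi,\Psi_2,\dots,\Psi_m$ on $X_\mu$ and a basis $s_1,\dots,s_m$ of the $A$-module $\cS_\mu$ with the following properties.
\begin{enumerate}
\item[(i)] $\Psi_i(s_j(t))=\delta_{ij}$ for all $t$.
\item[(ii)] The leading coefficients $p_j=\pi(s_j)$ satisfy
\[
\det(p_1,\dots,p_m)=H_\mu(t)
\]
for a suitable constant volume form on $L[\mu]$. Their degrees $d_j$ satisfy $k=d_1>d_2\ge\dots\ge d_m$ and $\sum d_j=\deg H_\mu$.
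\item[(iii)] If $t$ is generic, or if $\mu$ is dominant and $t$ is arbitrary, then the vectors $s_j(t)$ form a basis of the singular vectors in $X_\mu\subset M_t\ox L$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{s:van}--\ref{s:proofs}. It constructs the $s_j$ by a finite procedure, and the $\Psi_j$ are coefficients of suitable PBW basis vectors.

\subsection{Recurrence relations}

Let $\hat e_i=\frac12(\al_i,\al_i)e_i$ and $e=\sum\hat e_i$. For $\eta\ge0$, define rational functions $G_\eta(t)$ with values in $U(\n_+)[\eta]$ by
\begin{equation}\label{e:rec}
G_0=1,\qquad c_\eta\,G_\eta=\sum_i\hat e_i\,G_{\eta-\al_i},
\end{equation}
where $G_\eta=0$ unless $\eta\ge0$. This is the recurrence of \cite[Theorem 2.2]{FSTV} in universal form; compare \cite{DKT}. If $t$ is generic and $s\in X_\mu$ is singular, then
\begin{equation}\label{e:G}
(\psi\ox1)s=\sum_{0\le\eta\le\beta}G_\eta(t)\,\pi(s).
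\end{equation}
To see this, take $x=f_{j_p}\cdots f_{j_1}v$ of weight $t-\rho-\eta$. Then
\[
\psi(ex)=\sum_a\Big(t-\rho-\sum_{b<a}\al_{j_b},\,\al_{j_a}\Big)=-c_\eta(t).
\]
So the weight components of the equation $(\psi\ox1)(es)=0$ are the relations \eqref{e:rec}, applied to $\pi(s)$.

Define $C_\mu(t)\in L[\mu]^*$ by $G_\beta(t)u=C_\mu(t)(u)\,u_\La$. By \eqref{e:G}, $\Psi(s)=C_\mu(\pi(s))$ for singular $s$.

\begin{cor}\label{c:cramer}
For every weight $\mu$ we have
\[
C_\mu(t)(u)=\frac{\det(u,p_2(t),\dots,p_m(t))}{H_\mu(t)}\,.
\]
If $m=1$, then $\deg H_\mu=k$ and $C_\mu(t)(u_\mu)=1/H_\mu(t)$, where $u_\mu\in L[\mu]$ is normalized by
\begin{equation}\label{e:norm}
e^ku_\mu=\frac{k!}{H^\circ}\,u_\La,\qquad H^\circ=\lim_{x\to\infty}x^{-k}H_\mu(-x\rho^\vee).
\end{equation}
Here $\rho^\vee$ satisfies $(\rho^\vee,\al_i)=1$ for all $i$.
\end{cor}

\begin{proof}
Theorem \ref{t:main} gives $C_\mu(p_j)=\delta_{1j}$, and we apply Cramer's rule. For $m=1$, write $p_1=H_\mu u_\mu$. By \eqref{e:rec}, $x^kG_\beta(-x\rho^\vee)\to e^k/k!$, which gives \eqref{e:norm}.
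\end{proof}

For example, let $\g=\widehat{\fsl}_2$ with $(\al_i,\al_i)=2$, and let $\La=\La_0$, $\mu=\La_0-\delta$. The hooks are $(\al_1,1)$ and $(\delta,1)$. We get $H_\mu=(1+z_1)(z_0+z_1)$ and $u_\mu=\frac12f_1f_0u_\La$.

\begin{prop}\label{p:conv}
Let $\g$ be finite-dimensional. Then $C_\mu(t)$ is a scalar function of $t$ times a constant covector if and only if $m=1$.
\end{prop}

The proof is in Section \ref{s:proofs}.

\begin{rem}
Integrability cannot be dropped. For $\fsl_3$ and $\La=\omega_1-2\omega_2$, the weight $\La-\al_1-\al_2$ has multiplicity one in the irreducible module. But \eqref{e:rec} gives
\[
C_\mu(t)(f_1f_2u_\La)=\frac{-2\,(3+z_1+2z_2)}{(1+z_1)(1+z_2)(1+z_1+z_2)}\,.
\]
\end{rem}

\subsection{Excited diagrams}\label{s:exc}

Let $\mu=w\La$, and let $w=r_{i_1}\cdots r_{i_l}$ be reduced. Put
\[
\ga_j=r_{i_1}\cdots r_{i_{j-1}}\al_{i_j},\qquad a_j=-\ip{\mu,\ga_j^\vee}\ge0,\qquad y_j=a_j-\ip{t,\ga_j^\vee}.
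\]
If $\mu+n\ga$ is a weight, then so is $\La+nw^{-1}\ga$, and hence $w^{-1}\ga<0$. So the hooks of $\mu$ are the pairs $(\ga_j,n)$ with $1\le n\le a_j$, and
\[
H_\mu=\prod_jy_j(y_j-1)\cdots(y_j-a_j+1).
\]

\begin{thm}\label{t:exc}
The vector $u_\mu$ of Corollary \ref{c:cramer} is $f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}u_\La$, and
\begin{equation}\label{e:exc}
\sum_\eta G_\eta(t)\,u_\mu=\frac1{H_\mu(t)}\,(1+f_{i_1})^{y_1}\cdots(1+f_{i_l})^{y_l}\,u_\La .
\end{equation}
\end{thm}

The powers are binomial series, which terminate because $L$ is integrable. The proof is in Section \ref{s:proofs}.

In a fundamental $\gl_n$-module we have $(1+f_i)^y=1+yf_i$. Then \eqref{e:exc} is a sum over subwords, as in \cite{Bi}. The contributing subwords are the excited diagrams \cite{NO}, and we recover \cite[Theorem 2.5]{FSTV}. For example, if $\La=\omega_2$ and $w=r_2r_1r_3r_2$ for $\gl_4$, the coefficient of $f_2u_\La$ is $(y_1+y_4)/(y_1y_2y_3y_4)$.

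Since $G_\eta$ does not depend on $L$, one extremal weight in a large module determines it. Let $\g$ be finite-dimensional and $0\le\eta\le\beta$. Use the notation above for the module with highest weight $k\rho$ and the longest element $w$. Let $u'=f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}u_{k\rho}$ be its lowest vector. The annihilator of $u'$ in $U(\n_+)$ is generated by the $e_i^{k+1}$. So for integers $b_j\le a_j$ with $\sum b_j\al_{i_j}=\eta$ there is a unique $Y_b\in U(\n_+)[\eta]$ with
\[
Y_b\,u'=f_{i_1}^{(a_1-b_1)}\cdots f_{i_l}^{(a_l-b_l)}u_{k\rho}\,.
\]
Expanding \eqref{e:exc} gives the following finite sum, valid in every module and every weight.

\begin{cor}\label{c:closed}
We have $\displaystyle G_\eta(t)=\sum_b\frac{Y_b}{\prod_j\big(1-\ip{t,\ga_j^\vee}\big)_{b_j}}$.
\end{cor}

Gamma factors attached to a reduced word play a related role in Chhaibi's work on Whittaker functions \cite{Ch}.

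\subsection{A vanishing lemma}\label{s:van}

Let $\n_+^*$ be the restricted dual of $\n_+$. Consider the finite-dimensional Chevalley--Eilenberg complex of $\n_+$,
\[
C^q=\big(\textstyle\bigwedge^q\n_+^*\ox S(\g/\bo)\ox L\big)[\mu],
\]
with differential $d$. It preserves the degree in $S(\g/\bo)$.

\begin{lem}\label{l:van}
If $\mu$ is a dominant weight of $L$, then $H^q(C)=0$ for $q>0$.
\end{lem}

Steps 1 and 2 below are a direct version of the Laplacian computation in \cite{Sl}. One term of the result has no evident sign when $\g$ is indefinite. Step 3 deals with it.

\begin{proof}
\emph{Step 1: metrics.} We work over $\R$. Let $*$ be the anti-involution that exchanges $e_i$ with $f_i$ and fixes $\h$. Put $\ip{x,y}=(x,y^*)$. By \cite[Theorem 11.7]{K}, this form is positive definite on $\n_\pm$, and $L$ has an inner product for which $z^*$ is adjoint to $z$. Write $z=z_-+z_0+z_+$ for $z\in\g$. Choose an orthonormal basis $E_a\in\g_{\ga_a}$ of $\n_+$. Put $F_a=E_a^*$ and $w_a=\hgt\ga_a$. Then $[E_a,F_b]_0=\delta_{ab}\ga_a$.

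Identify $S(\g/\bo)$ with the polynomial ring in the classes $x_a$ of the $F_a$. Give it the inner product with $x_a^*=\partial_a$. For $z\in\g$, let $\sigma_z$ be the derivation that extends the map $y\mapsto[z,y]_-$ of $\n_-$.

Let $N$ be the derivation of $\n_+$ with $NE_a=w_aE_a$. Define operators $T_z$ on $\n_+$, linear in $z$, by
\[
T_zy=N^{-1}[z,Ny]\quad(z\in\n_+),\qquad T_zy=[z,y]_+\quad(z\in\h\oplus\n_-).
\]
Then $T_{z^*}$ is adjoint to $T_z$ for the inner product $\ip{Ny,y'}$, and
\begin{equation}\label{e:tors}
T_zy-T_yz_+=[z,y]_+\qquad(z\in\g,\ y\in\n_+).
\end{equation}
Give $\bigwedge\n_+^*$ the dual inner product. Let $\iota(y)$ be contraction with $y$, let $\iota_a=\iota(E_a)$, and let $\eps_a$ be multiplication by the dual basis vector. Then $\eps_a^*=w_a^{-1}\iota_a$. Put
\[
\tau_z=-\sum_a\eps_a\,\iota(T_zE_a),\qquad \nabla_z=\tau_z+\sigma_z+z|_L .
\]
We have $\nabla_z^*=\nabla_{z^*}$, and $\nabla_h$ acts by the weight for $h\in\h$. By \eqref{e:tors}, $\sum\eps_a\tau_{E_a}$ is the differential of $\bigwedge\n_+^*$. Therefore
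\[
d=\sum_a\eps_a\nabla_{E_a},\qquad d^*=\sum_bw_b^{-1}\nabla_{F_b}\iota_b .
\]
All sums below are finite on a given vector, because all weights are bounded above by $\La$.

\emph{Step 2: the Laplacian.} We have $[\nabla_z,\iota(y)]=\iota(T_zy)$ and $\sum_a[\nabla_z,\eps_a]\ox E_a=-\sum_a\eps_a\ox T_zE_a$. These give
\begin{multline*}
d^*d=\sum_aw_a^{-1}\nabla_{F_a}\nabla_{E_a}-\sum_{a,b}w_b^{-1}\eps_a\Big(\nabla_{F_b}\nabla_{E_a}\iota_b-\nabla_{F_b}\,\iota(T_{E_a}E_b)\\
+\nabla_{[E_a,F_b]_+}\iota_b-\iota(T_{[E_a,F_b]_+}E_b)\Big).
\end{multline*}
Invariance of the form gives
\begin{align*}
\sum_bw_b^{-1}F_b\ox T_{E_a}E_b&=-\sum_bw_b^{-1}[E_a,F_b]_-\ox E_b,\\
\sum_bw_b^{-1}T_{[E_a,F_b]_+}E_b&=\sum_{b,r}w_b^{-1}\ip{[E_a,F_r]_+,[E_b,F_r]_+}\,E_b .
\end{align*}
Hence $\square=dd^*+d^*d$ equals $\sum_aw_a^{-1}\nabla_{E_a}^*\nabla_{E_a}+\sum_{a,b}\eps_aQ_{ab}\,\eps_b^*$, where
\[
Q_{ab}=\big([\nabla_{E_a},\nabla_{F_b}]-\nabla_{[E_a,F_b]}\big)+\delta_{ab}\nabla_{\ga_a}+\sum_r\ip{[E_a,F_r]_+,[E_b,F_r]_+}.
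\]

The term in parentheses is a sum of contributions from the three tensor factors. That of $L$ is zero. That of $\bigwedge\n_+^*$ is $-\sum_r\eps_r\iota(K_{ab}E_r)$, where $K_{ab}=[T_{E_a},T_{F_b}]-T_{[E_a,F_b]}$. By \eqref{e:tors} and the Jacobi identity,
\[
K_{ab}E_r-K_{rb}E_a=\big([[F_b,E_a],E_r]-[[F_b,E_r],E_a]-[F_b,[E_a,E_r]]\big)_+=0 .
\]
Since $\eps_a\eps_r$ is antisymmetric, this contribution drops out of $\square$.

For the remaining factor, let $B_{ar}=[E_a,F_r]_++\delta_{ar}\ga_a$ be the component of $[E_a,F_r]$ in $\bo$. The derivation $[\sigma_{E_a},\sigma_{F_b}]-\sigma_{[E_a,F_b]}$ sends $F_r$ to $[F_b,B_{ar}]_-$. So it equals $\sum_{r,s}\ip{B_{ar},B_{bs}}\,x_s\partial_r$.

Let $c\in C^q$ and $c_a=\eps_a^*c$. The vector $c_a$ has weight $\mu+\ga_a$. So we may replace $Q_{ab}$ by
\[
\sum_{r,s}\ip{B_{ar},B_{bs}}\,\partial_rx_s+\delta_{ab}(\mu,\ga_a).
\]
We conclude that
\begin{equation}\label{e:boch}
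\ip{\square c,c}=\sum_aw_a^{-1}\|\nabla_{E_a}c\|^2+\Big\|\sum_{a,r}[E_a,F_r]_+\ox x_rc_a\Big\|^2+\Theta,
\end{equation}
where
\[
\Theta=\sum_{a,b}(\ga_a,\ga_b)\ip{x_ac_a,x_bc_b}+\sum_a(\mu,\ga_a)\|c_a\|^2 .
\]

\emph{Step 3: $\Theta\ge0$.} Take an orthonormal basis of $C^{q-1}$ consisting of normalized monomials $\prod x_a^{n_a}$ times weight vectors of $\bigwedge\n_+^*\ox L$. For each basis vector, $\sum n_a\ga_a\le\beta$. Write its coefficient in $x_ac_a$ as $\sqrt{n_a}\,\xi_a$, with $\xi_a=0$ if $n_a=0$. Then $\|c_a\|^2$ is the sum of the $\xi_a^2$ over all basis vectors. So $\Theta$ is the sum, over all basis vectors, of
\[
\theta=(\zeta,\zeta)+\sum_a(\mu,\ga_a)\xi_a^2,\qquad \zeta=\sum_a\sqrt{n_a}\,\xi_a\ga_a .
\]
Write $\ga_a=\sum_i\ga_{ai}\al_i$ and $\zeta=\sum_ik_i\zeta_i\al_i$, the last sum being over the support of $\beta$. Since $\sum_an_a\ga_{ai}\le k_i$, the Cauchy--Schwarz inequality gives $k_i\zeta_i^2\le\sum_a\ga_{ai}\xi_a^2$. As $\mu=\La-\beta$ is dominant,
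\begin{equation}\label{e:ineq}
\theta\ \ge\ (\zeta,\zeta)+\sum_i(\mu,\al_i)k_i\zeta_i^2
=\sum_i(\La,\al_i)k_i\zeta_i^2-\sum_{i<j}(\al_i,\al_j)k_ik_j(\zeta_i-\zeta_j)^2 .
\end{equation}
Because $\mu$ is a weight of $L$, every connected component of the support of $\beta$ contains an index $i$ with $(\La,\al_i)>0$. Thus the right-hand side of \eqref{e:ineq} is a positive definite form in $\zeta$. In particular, $(\,,)$ is positive definite on the span of the $\al_i$ with $i$ in
\[
J=\{i:k_i>0,\ (\mu,\al_i)=0\}.
\]
So $J$ is of finite type.

\emph{Step 4: harmonic cochains.} Suppose that $\square c=0$ and $q>0$. All three terms of \eqref{e:boch} vanish. By Step 3, every $\zeta$ is zero. Hence $\sum_a\ga_a\ox x_ac_a=0$, and then $(\mu,\ga_a)c_a=0$ for all $a$. So $c_a=0$ unless $E_a$ lies in the subalgebra $\n_J$ generated by the $e_i$, $i\in J$. We also get $\sum_{a,r}B_{ar}\ox x_rc_a=0$. Pairing this equation with $z\in\h\oplus\n_J$ gives
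\[
\sum_{E_a\in\n_J}\ip{[z,\mathbf x],E_a}\,c_a=0,\qquad \mathbf x=\sum_{E_r\in\n_J}x_rE_r .
\]
This is a linear system for the $c_a$ with polynomial coefficients. It has full rank, since $[\h\oplus\n_J,\mathbf x]=\n_J$ when $\mathbf x$ is a principal nilpotent element. The $c_a$ lie in a free module over the polynomial ring, so they vanish. Since $q>0$, we get $c=0$.
\end{proof}

\subsection{Dominant weights}\label{s:dom}

We will prove the following statement for all weights $\mu$, starting with the dominant ones.

\begin{prop}\label{p:basis}
The module $\cS_\mu$ has a basis $s_1,\dots,s_m$ of orders $\le d_1,\dots,d_m$, with linearly independent symbols, such that $k=d_1>d_2\ge\dots\ge d_m$ and $\sum d_j=\deg H_\mu$. The determinant of the $\pi(s_j)$ is a nonzero constant multiple of $H_\mu$.
\end{prop}

\begin{proof}[Proof for dominant $\mu$]
Consider the part of weight $t-\rho+\mu$ of the Chevalley--Eilenberg complex of $\n_+$ with coefficients in $M_t\ox L$. The PBW basis identifies it with the space $C$, equipped with a differential $d_t=d+\delta(t)$. The operator $\delta(t)$ is polynomial in $t$, strictly lowers the PBW degree, and does not raise the order.

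Let $Z=H^0(C)\subset C^0$. By Lemma \ref{l:van}, there are a projection $\Pi:C\to Z$ and a homotopy $K$, both preserving the PBW degree, with $dK+Kd=1-\Pi$ and $\Pi K=0$. The operator
\[
P=\Pi+d_tK+Kd_t=1+\delta K+K\delta
\]
is unipotent. Both $P$ and $P^{-1}$ are polynomial in $t$ and do not raise the order. In positive degrees, $P=d_tK+Kd_t$ commutes with $d_t$. So $d_t$ is exact there.

In degree zero, $d_ts=0$ if and only if $Ps\in Z$. Indeed, $Ps=\Pi s+Kd_ts$. If this lies in $Z$, then $Kd_ts\in Z\cap\ker\Pi=0$, and so $Pd_ts=d_tKd_ts=0$.

These arguments work both over $A$ and for each fixed $t$. Let $\bar s_j$ be a homogeneous basis of $Z$, with degrees $d_j$ in decreasing order. Then the $s_j=P^{-1}\bar s_j$ form a basis of $\cS_\mu$, with symbols $\bar s_j$. Their values form a basis of the singular vectors for every $t$. The vector $\prod f_i^{k_i}\ox u_\La$ lies in $Z$, so $k=d_1>d_2$. Taking Euler characteristics, $\sum_jq^{d_j}$ is the coefficient of $e^\mu$ in
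\[
\operatorname{ch}L\cdot\prod_{\ga>0}\Big(\frac{1-e^{-\ga}}{1-qe^{-\ga}}\Big)^{\dim\g_\ga}.
\]
Its value at $q=1$ is $m$. Its derivative at $q=1$ is $\sum_{\ga,n}\dim\g_\ga\cdot m_{\mu+n\ga}$. For real $\ga$ we have $m_{\mu+n\ga}\le m_\mu$, since $\mu$ is dominant. So this derivative equals $\deg H_\mu$.

It remains to find the determinant. Let $\mathcal C=(A\ox C,d_t)$, and let $\mathcal C^\vee$ be the analogous complex for the contragredient Verma module. Its differential does not depend on $t$. It is dual to a homology complex of $\n_-$ with coefficients in a free $U(\n_-)$-module. Hence it is exact in positive degrees, and the leading coefficient identifies its $H^0$ with $A\ox L[\mu]$.

The Shapovalov form gives an injective map of complexes $\mathcal C\to\mathcal C^\vee$ that induces $\pi$ on $H^0$. The only cohomology of the cokernel complex is therefore $\operatorname{coker}\pi$, in degree zero. Localize at each prime of height one and compare lengths. This gives, up to a nonzero constant,
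\[
\det\pi=\prod_q\det\big(\mathcal C^q\to(\mathcal C^\vee)^q\big)^{(-1)^q}.
\]
By the Kac--Kazhdan formula \cite{KK}, the Shapovalov determinant on $M_t[t-\rho-\eta]$ is a nonzero multiple of
\[
\prod_{\ga>0}\prod_{n\ge1}h_{\ga,n}(t)^{\dim\g_\ga\cdot\dim U(\n_-)[n\ga-\eta]}.
\]
So the pair $(\ga,n)$ contributes $h_{\ga,n}$ to $\det\pi$ with exponent
\[
\dim\g_\ga\sum_q(-1)^q\dim\big(\textstyle\bigwedge^q\n_+^*\ox U(\n_-)\ox L\big)[\mu+n\ga]=\dim\g_\ga\cdot m_{\mu+n\ga}.
\]
This is $m_{\ga,n}$ if $(\ga,n)$ is a hook, and zero otherwise.
\end{proof}

\subsection{Reflections}\label{s:refl}

The next construction is a form of the dynamical Weyl group \cite{TV,EV} without poles; compare \cite{GR} and the complex powers in \cite{MFF}.

Fix $i$. Write $f=f_i$, $t_i=\ip{t,\al_i^\vee}$ and $\mu_i=\ip{\mu,\al_i^\vee}$. On $U(\n_-)\ox L$, let $\mathsf f$ be right multiplication by $f$ in the first factor, and let $D=\operatorname{ad}f\ox1+1\ox f$. These operators commute, $D$ is locally nilpotent, and $f$ acts on $M_t\ox L$ as $\mathsf f+D$. The space is free over $\C[\mathsf f]$, so we may adjoin $\mathsf f^{-1}$. For $s\in\cS_\mu$, define $R_is$ by
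\begin{equation}\label{e:R}
(R_is)(r_it)=\sum_{n\ge0}\binom{t_i+\mu_i}{n}\mathsf f^{\,\mu_i-n}D^ns(t)=\mathsf f^{\,\mu_i}(1+D\mathsf f^{-1})^{t_i+\mu_i}s(t).
\end{equation}

\begin{lem}\label{l:R}
The map $R_i$ is a bijection $\cS_\mu\to\cS_{r_i\mu}$ that takes bases to bases. It has the following properties.
\begin{enumerate}
\item[(i)] $(\psi\ox1)(R_is)(r_it)=(1+f)^{t_i+\mu_i}(\psi\ox1)s(t)$. In particular, $\Psi((R_is)(r_it))=\Psi(s(t))$.
\item[(ii)] If $\mu_i\ge0$ and $s$ has order $\le d$, then $R_is$ has order $\le d+\mu_i$ and symbol $f^{\mu_i}\bar s$.
\item[(iii)] If $\mu_i\ge0$, then $\pi(R_is)(r_it)=f^{\mu_i}B(t)\,\pi(s)(t)$. Here $B(t)$ acts on the $\fsl_2$-isotypic component of $L[\mu]$ with highest weight $\mu_i+2p$ by the scalar
\[
\frac{p!}{(\mu_i+p)!}\,\frac{(1+t_i)_{\mu_i+p}}{(1-t_i)_p}\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $t_i$ is a large integer. Then $f^{t_i+\mu_i}s(t)$ is singular, and it equals $\mathsf f^{\,t_i}$ applied to \eqref{e:R}. The submodule $M'=U(\n_-)f^{t_i}v$ is isomorphic to $M_{r_it}$. The quotient $(M_t/M')\ox L$ is integrable over the $i$-th $\fsl_2$, so it has no singular vector of negative $\al_i^\vee$-weight. Hence $f^{t_i+\mu_i}s(t)\in M'\ox L$. Thus \eqref{e:R} contains no negative powers of $\mathsf f$ and is singular in $M_{r_it}\ox L$.

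Such $t$ are Zariski dense, so $R_is\in\cS_{r_i\mu}$. The last expression in \eqref{e:R} shows that $R_i^2=1$. Also $R_i(as)=(a\circ r_i)R_is$ for $a\in A$. So $R_i$ takes bases to bases.

Part (i) follows from $(\psi\ox1)\mathsf f=\psi\ox1$ and $(\psi\ox1)D=f(\psi\ox1)$. For (ii), use a PBW basis in which $f$ comes last. The $n$-th term of \eqref{e:R} has order $\le d+\mu_i$ and PBW degree $\le d+\mu_i-n$.

For (iii), project $U(\n_-)$ onto $\C[f]$ by killing the other generators. The image of $s$ is $\sum_nf^n\ox u_n$ with $u_0=\pi(s)$. The equation $e_is=0$ gives $u_n=e_i^nu_0/(n!\,(1-t_i)_n)$. By \eqref{e:R},
\[
\pi(R_is)(r_it)=\sum_n\binom{t_i+\mu_i}{n+\mu_i}f^{n+\mu_i}u_n .
\]
On the component with highest weight $\mu_i+2p$, the operator $f^ne_i^n$ is the scalar $(-1)^n(-p)_n(\mu_i+p+1)_n$. So $B(t)$ acts there by
\[
\frac{(1+t_i)_{\mu_i}}{\mu_i!}\ {}_3F_2\big(-p,\ \mu_i+p+1,\ -t_i;\ \mu_i+1,\ 1-t_i;\ 1\big).
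\]
The series is balanced. By the Pfaff--Saalsch\"utz formula, its sum is $p!\,(1+t_i+\mu_i)_p/((\mu_i+1)_p(1-t_i)_p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:basis} for all weights]
Every weight is reached from a dominant one by steps $\mu\mapsto r_i\mu$ with $\mu_i>0$. Suppose that the proposition holds for $\mu$, and take the basis $R_is_j$ of $\cS_{r_i\mu}$. By Lemma \ref{l:R}(ii), its symbols are independent, and $k$ and all the $d_j$ increase by $\mu_i$.

The reflection $r_i$ matches the hooks of $\mu$ and of $r_i\mu$ with $\ga\ne\al_i$. It preserves their multiplicities, and $h_{r_i\ga,n}(r_it)=h_{\ga,n}(t)$. Now decompose $L[\mu]$ into $m$ lines lying in irreducible $\fsl_2$-modules, with highest weights $\mu_i+2p$. The hooks with $\ga=\al_i$ contribute $\prod(1-t_i)_p$ to $H_\mu(t)$. They contribute $\prod(1+t_i)_{\mu_i+p}$ to $H_{r_i\mu}(r_it)$. Both products are over the $m$ lines. So $\det B(t)$ is a constant multiple of $H_{r_i\mu}(r_it)/H_\mu(t)$, and $\deg H_{r_i\mu}=\deg H_\mu+m\mu_i$. Since $f^{\mu_i}:L[\mu]\to L[r_i\mu]$ is bijective, Lemma \ref{l:R}(iii) completes the proof.
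\end{proof}

\subsection{Proofs of Theorems \ref{t:main}, \ref{t:exc} and Proposition \ref{p:conv}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the basis of Proposition \ref{p:basis}. Its symbols are independent. So we can choose PBW basis vectors of degrees $d_1,\dots,d_m$ whose coefficients $\Psi_1,\dots,\Psi_m$ are coordinates on the span of the symbols. Necessarily $\Psi_1=\Psi$. After constant changes of basis in each degree, $\Psi_i(\bar s_j)=\delta_{ij}$.

The polynomial $\Psi_i(s_j)$ has degree $\le d_j-d_i$, and it equals $\delta_{ij}$ if $d_i\ge d_j$. So the matrix $(\Psi_i(s_j))$ is unitriangular, and its inverse obeys the same degree bounds. Multiplying the basis by this inverse gives (i). It changes neither the determinant nor the bounds on the orders.

We have $\deg p_j\le d_j$ and $\sum d_j=\deg H_\mu$, so $\deg p_j=d_j$. This proves (ii). For dominant $\mu$, part (iii) was shown in Section \ref{s:dom}. For generic $t$, it holds because $H_\mu(t)\ne0$ and singular vectors are determined by their leading coefficients.
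\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exc}]
Let $s=R_{i_1}\cdots R_{i_l}(1\ox u_\La)$. At each step Lemma \ref{l:R}(iii) applies with $p=0$. Hence
\[
\pi(s)=\prod_j\big(1-\ip{t,\ga_j^\vee}\big)_{a_j}\ f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}u_\La=H_\mu\,f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)}u_\La .
\]
By Lemma \ref{l:R}(i), $(\psi\ox1)s=(1+f_{i_1})^{y_1}\cdots(1+f_{i_l})^{y_l}u_\La$. In particular $\Psi(s)=1$, so $s=s_1$. Now apply \eqref{e:G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conv}]
The case $m=1$ is clear. Conversely, suppose that $C_\mu(t)$ is always a multiple of a constant covector $\xi\ne0$. By \eqref{e:rec}, $C_\mu$ is a sum over chains $0<\eta_1<\dots<\eta_k=\beta$, with denominators $\prod c_{\eta_j}$. The form is positive definite on the root lattice, so different $c_\eta$ are not proportional. Thus all poles of $C_\mu$ are simple.

Fix $i$, and let $n$ be maximal such that $\mu+n\al_i$ is a weight. Suppose that $n\ge1$. We have $c_{n\al_i+\eta}(t)=c_{n\al_i}(t)+c_\eta(t-n\al_i)$. So the residue of $C_\mu$ along $c_{n\al_i}=0$ is a nonzero multiple of
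\[
C_{\mu+n\al_i}(t-n\al_i)\circ e_i^n .
\]
This covector is nonzero. Indeed, $e_i^n$ maps $L[\mu]$ onto $L[\mu+n\al_i]$, and $C_{\mu+n\al_i}$ takes the value $1$ on a polynomial vector, by Theorem \ref{t:main}. Hence $\xi$ vanishes on $\ker e_i^n$. In other words, $\xi$ vanishes on all isotypic components of $L[\mu]$ for the $i$-th $\fsl_2$ except the one of largest highest weight. This is trivially true for $n=0$.

Let $\tilde r_i=\exp f_i\exp(-e_i)\exp f_i$. On each isotypic component, the map in Lemma \ref{l:R}(iii) is a scalar multiple of $\tilde r_i$. By parts (i) and (iii) of that lemma, applied to $\mu$ or to $r_i\mu$, the covector $C_{r_i\mu}(t)$ is always a multiple of $\xi\circ\tilde r_i^{-1}$. Iterating, we find that the conclusion of the previous paragraph holds for the $\fsl_2$ of every positive root $\ga$.

So $\xi$ is an eigenvector of each $F_\ga E_\ga$, with the largest eigenvalue that this operator has on $L[\mu]$. The sum of these operators is a scalar on $L[\mu]$, by the Casimir operator. Taking traces, we see that each $F_\ga E_\ga$ is a scalar on $L[\mu]$. Thus $L[\mu]$ is isotypic for every root, and every hook has multiplicity $m$.

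Finally, $C_\mu$ is nonzero and has degree $\le-k$. By Corollary \ref{c:cramer}, its poles lie on the hyperplanes $h_{\ga,n}=0$, and they are simple. So there are at least $k$ hooks. Hence $mk\le\deg H_\mu=\sum d_j$, which forces $m=1$.
\end{proof}

\section{Applications}

\subsection{Master function}

Take variables $x_1,\dots,x_k$ and colors $i(1),\dots,i(k)$, with the color $i$ used $k_i$ times. The master function is
\[
\Phi(x,t)=\prod_ax_a^{(\rho-t,\,\al_{i(a)})}\,(x_a-1)^{-(\La,\,\al_{i(a)})}\prod_{a<b}(x_a-x_b)^{(\al_{i(a)},\,\al_{i(b)})}.
\]
For $\ka\in\C^\times$, the function $\Phi^{1/\ka}$ defines a local system on the complement of the hyperplanes $x_a=0$, $x_a=1$, $x_a=x_b$. By a \emph{cycle} we mean a compact twisted $k$-cycle for this local system. We write $dx=dx_1\wedge\dots\wedge dx_k$.

\subsection{Weight function}

For a sequence $J=(a_1,\dots,a_p)$ of distinct indices, put
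\[
f_J=f_{i(a_1)}\cdots f_{i(a_p)},\qquad
\omega_J^z=\frac1{(x_{a_1}-x_{a_2})\cdots(x_{a_{p-1}}-x_{a_p})(x_{a_p}-z)}\,.
\]
Both equal $1$ if $J$ is empty. Define
\[
\omega(x)=\sum_{(J,J')}\omega^0_J\,\omega^1_{J'}\ f_J\ox f_{J'}u_\La\ \in X_\mu,
\]
where the sum is over pairs of sequences that together contain each index exactly once. This function depends neither on $t$ nor on $\ka$. We use the following theorem of Schechtman and Varchenko \cite{SV}: for every $i$, the form $\Phi^{1/\ka}\,e_i\omega\,dx$ is exact. Hence, for every cycle $\Gamma$, the vector $\int_\Gamma\Phi^{1/\ka}\omega\,dx$ is singular in $M_t\ox L$.

The \emph{weight function} is $W=\pi(\omega)=\sum_J\omega^1_J\,f_Ju_\La$, summed over all orderings $J$ of $1,\dots,k$. Put $\phi_j=\Psi_j(\omega)$. These are rational functions of $x$ alone. The partial fraction identity already used in \cite{FSTV} gives
\[
\phi_1=\sum_J\omega^0_J=\frac1{x_1\cdots x_k}\,.
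\]

\subsection{The integrals}

For a cycle $\Gamma$, define
\[
I(\Gamma)=\int_\Gamma\Phi^{1/\ka}\,W\,dx\ \in L[\mu],\qquad V_j(\Gamma)=\int_\Gamma\Phi^{1/\ka}\,\phi_j\,dx .
\]
Thus $V_1=V$ is the vertex integral.

\begin{thm}\label{t:int}
Let $\g$ be a symmetrizable Kac--Moody algebra, $L$ an integrable highest weight module, and $\mu$ any weight of $L$, of multiplicity $m$. Let $\ka\in\C^\times$ and let $t$ be generic. Then for every cycle,
\begin{equation}\label{e:IV}
I=\sum_{j=1}^mV_j\,p_j(t),
\end{equation}
where the $p_j$ are the polynomial vectors of Theorem \ref{t:main}. Consequently,
\[
V=C_\mu(t)(I)=\frac{\det(I,p_2,\dots,p_m)}{H_\mu(t)}\,,
\]
and for any cycles $\Gamma_1,\dots,\Gamma_m$,
\[
\det\big(V_j(\Gamma_l)\big)_{j,l}=\frac{\det\big(I(\Gamma_1),\dots,I(\Gamma_m)\big)}{H_\mu(t)}\,.
\]
If $m=1$ and $I=I_\mu u_\mu$, with $u_\mu$ normalized by \eqref{e:norm}, then
\begin{equation}\label{e:one}
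V=\frac{I_\mu}{\prod_{(\ga,n)}h_{\ga,n}(t)^{m_{\ga,n}}}\,,
\end{equation}
and the product has exactly $k$ linear factors. If $\mu$ is dominant, then \eqref{e:IV} holds for all $t$.
\end{thm}

\begin{proof}
The vector $s=\int_\Gamma\Phi^{1/\ka}\omega\,dx$ is singular, with $\pi(s)=I$ and $\Psi_j(s)=V_j$. By parts (i) and (iii) of Theorem \ref{t:main}, $s=\sum V_js_j(t)$. Applying $\pi$ gives \eqref{e:IV}. The other statements follow from Theorem \ref{t:main}(ii) and Corollary \ref{c:cramer}.
\end{proof}

For a fundamental $\gl_n$-module, $u_\mu$ is the standard basis vector, by Theorem \ref{t:exc}. Then \eqref{e:one} is \cite[Theorem 3.1]{FSTV}.

For an example with $m=2$, take the zero weight of the adjoint representation of $\fsl_3$, with $(\al_i,\al_i)=2$. There are three hooks, and
\[
H_0=(1+z_1)(1+z_2)(1+z_1+z_2).
\]
Let $\Psi_2$ be the coefficient of $f_1\ox f_2u_\La$. Then $\phi_1=1/(x_1x_2)$ and $\phi_2=1/(x_1(x_2-1))$. Define coordinates of $I$ by $e_2e_1I=I_1u_\La$ and $e_1e_2I=I_2u_\La$. Formula \eqref{e:IV} reads
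\[
I_1=(1+z_1)V_2,\qquad I_2=(1+z_2)(1+z_1+z_2)V_1-(1+z_2)V_2 .
\]
The determinant of this system is $H_0$ up to sign, and $(d_1,d_2)=(2,1)$.

\subsection{Whittaker vectors}

Following \cite[Section 3.4]{FSTV}, call a linear map $\chi:M_y\to L$ a \emph{Whittaker vector} if $\chi(f_ix)=(1+f_i)\chi(x)$ for all $i$ and all $x\in M_y$. Since $M_y$ is free over $U(\n_-)$, evaluation at $v$ identifies the space of Whittaker vectors with $L$. Let $\g$ be finite-dimensional. The center of $U(\g)$ then acts on this space, and we can diagonalize the action for every $L$.

\begin{cor}
Let $y$ lie outside a suitable finite union of hyperplanes. For a weight $\mu$ and $u\in L[\mu]$, let $\chi_u$ be the Whittaker vector with
\[
\chi_u(v)=\sum_\eta G_\eta(y-\mu)\,u,
\]
where $G_\eta$ is given by Corollary \ref{c:closed}. The center acts on $\chi_u$ by the infinitesimal character of the dual of $M_{y-\mu}$. As $u$ runs over a weight basis of $L$, the $\chi_u$ form a basis of the Whittaker vectors. If $\mu$ is extremal, then $\chi_{u_\mu}(v)$ is given by \eqref{e:exc} with $y_j=-\ip{y,\ga_j^\vee}$.
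\end{cor}

\begin{proof}
Assume that $t=y-\mu$ is generic for every weight $\mu$. By Theorem \ref{t:main}, there is a singular vector in $M_t\ox L$ with leading coefficient $u$. It defines a homomorphism $M_y\to M_t\ox L$, and hence a homomorphism of $\g$-modules $M_t^*\to\operatorname{Hom}_\C(M_y,L)$. The image of $\psi$ is a Whittaker vector with the stated infinitesimal character. By \eqref{e:G}, it is $\chi_u$. Since $\chi_u(v)$ equals $u$ plus terms of higher weight, these vectors form a basis. The last claim is Theorem \ref{t:exc}.
\end{proof}

\begin{thebibliography}{FSTV}

\bibitem[BKK]{BKK} P.~Baumann, J.~Kamnitzer, A.~Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. 227 (2021), 1--101.

\bibitem[Bi]{Bi} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999), 205--224.

\bibitem[Br]{Br} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993), 1--20.

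\bibitem[Ch]{Ch} R.~Chhaibi, \emph{Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion}, arXiv:1302.0902.

\bibitem[DKT]{DKT} P.~Di Francesco, R.~Kedem, B.~Turmunkh, \emph{A path model for Whittaker vectors}, arXiv:1407.8423.

\bibitem[DKL]{DKL} H.~Dinkins, V.~Krylov, R.~Lance, \emph{Slant sums of quiver gauge theories}, arXiv:2510.02496.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002), 74--127.

\bibitem[FSTV]{FSTV} G.~Felder, A.~Smirnov, V.~Tarasov, A.~Varchenko, \emph{Hypergeometric integrals, hook formulas and Whittaker vectors}, arXiv:2308.05766.

\bibitem[FGT]{FGT} S.~Fishel, I.~Grojnowski, C.~Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008), 175--220.

\bibitem[GR]{GR} V.~Ginzburg, S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, arXiv:1306.6754.

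\bibitem[K]{K} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK]{KK} V.~Kac, D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The universal Verma module and the $b$-function}, Adv. Stud. Pure Math. 6 (1985), 67--81.

\bibitem[MFF]{MFF} F.~Malikov, B.~Feigin, D.~Fuchs, \emph{Singular vectors in Verma modules over Kac--Moody algebras}, Funct. Anal. Appl. 20 (1986), 103--113.

\bibitem[MV]{MV} Y.~Markov, A.~Varchenko, \emph{Hypergeometric solutions of trigonometric KZ equations satisfy dynamical difference equations}, Adv. Math. 166 (2002), 100--147.

\bibitem[MNS]{MNS} L.~Mihalcea, H.~Naruse, C.~Su, \emph{Hook formulae from Segre--MacPherson classes}, arXiv:2203.16461.

\bibitem[N]{N} K.~Nakada, \emph{Colored hook formula for a generalized Young diagram}, Osaka J. Math. 45 (2008), 1085--1120.

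\bibitem[NO]{NO} H.~Naruse, S.~Okada, \emph{Skew hook formula for $d$-complete posets}, arXiv:1802.09748.

\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\bibitem[Sl]{Sl} W.~Slofstra, \emph{A Brylinski filtration for affine Kac--Moody algebras}, arXiv:1012.2095.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, \emph{Difference equations compatible with trigonometric KZ differential equations}, Int. Math. Res. Not. 2000, no.~15, 801--829.

\end{thebibliography}

\end{document}
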